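\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dbr}[1]{(\!(#1)\!)}
\newcommand{\dsq}[1]{[\![#1]\!]}
\newcommand{\se}{\subseteq}
\newcommand{\ph}{\varphi}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\tf}{\mathfrak{t}}
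\newcommand{\uf}{\mathfrak{u}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\LS}{\mathbf{S}}
\newcommand{\SSht}{\mathscr{S}\mathrm{ht}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{Integral models of shtukas with deep Bruhat-Tits level via an open orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bieker's theorem on integral models of moduli spaces of shtukas with deep Bruhat-Tits level. The theorem says that the moduli space at deep level is locally closed in the limit of the moduli spaces at parahoric level, and that its closure has proper, surjective and generically finite \'etale level maps. We reduce the first assertion to the openness of one orbit in a projective scheme over a finite field, and check this on a single tangent space. The same orbit describes the level maps. The proof covers all reductive groups, iterated shtukas and all generically defined bounds.
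\end{abstract}

\maketitle

\section{Introduction}

In the Langlands programme over function fields, moduli spaces of shtukas take the place of Shimura varieties. They go back to Drinfeld \cite{Dri87}, were constructed for general groups in \cite{Var04} and \cite{AH21}, and underlie the parametrisation of automorphic forms in \cite{Laf18}. To study them at a place of bad reduction one wants integral models whose level maps are proper and surjective. At parahoric level, shtukas for the parahoric group scheme provide such models, compare \cite{Bre19}. At deeper level the analogous spaces are too small, already for $\GL_2$ \cite[Remark 2.20]{Bie23}. Bieker \cite{Bie24} enlarged them to models with the desired properties. The purpose of this note is to give a simpler proof of his main theorem.

Let $G$ be a connected reductive group over the function field $F$ of a geometrically connected smooth projective curve $X/\Fq$. Fix a parahoric model of $G$ over $X$ and a closed point $x_0$, and put $U = X \setminus \{x_0\}$. A non-empty bounded subset $\Omega$ of an apartment $\Ac$ of $G_{F_{x_0}}$ has a Bruhat-Tits group scheme over the completed local ring at $x_0$. Glueing it to the given model over $U$ yields a smooth affine group scheme $\Gc_\Omega \to X$. Passing to the enclosure of $\Omega$ preserves inclusions and does not change $\Gc_\Omega$ \cite[4.6.27]{BT84}. So we always take $\Omega$ to be a closed convex union of finitely many facets. We write $\Omega' \prec \Omega$ if $\Omega'$ lies in the closure of $\Omega$, and $\ff$ always denotes a facet.

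Let $\Sht_\Omega$ be the stack of $\Gc_\Omega$-shtukas with legs indexed by a finite set $I$, bounded by a fixed tuple $\underline{\mu}$ of conjugacy classes of cocharacters. More generally, we allow iterated shtukas and any generically defined bound, see Section \ref{subsecDef}.

\begin{definition}[{\cite[Definition 5.2.4]{Bie24}}]
The \emph{integral model} $\SSht_\Omega$ is the schematic image of the natural map
\[ \rho_\Omega \colon \Sht_\Omega \to \varprojlim_{\ff \prec \Omega} \Sht_\ff. \]
\end{definition}

The main result of \cite{Bie24} is the following (Theorems 5.2.3 and 5.2.6 there).

\begin{theorem}[Bieker; compare Theorem \ref{thmImm} and Theorem \ref{thmLevel}]
\label{thmMain}
\leavevmode
\begin{enumerate}
\item The map $\rho_\Omega$ is a quasi-compact locally closed immersion, and in particular schematic. Over $U^I$ it is an open and closed immersion.
\item The stack $\Sht_\Omega$ is open in the closed substack $\SSht_\Omega$ of the limit, and the two agree over $U^I$.
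\item For $\Omega' \prec \Omega$, the projection between the limits restricts to a level map
\[ \bar\rho_{\Omega',\Omega} \colon \SSht_\Omega \to \SSht_{\Omega'}. \]
This map is schematic, proper and surjective, and its restriction over $U^I$ is finite \'etale.
\end{enumerate}
\end{theorem}

The proof in \cite{Bie24}, which is the only one we know of, first identifies $\Gc_\Omega$ with $\varprojlim \Gc_\ff$. The hard point is the smoothness of this limit. It is shown by lifting compatible sections along square-zero extensions, in an induction that slices $\Omega$ along the walls of one root after another. The argument is then applied to limits of torsors, which in general are only pseudo-torsors, to prove that $\Bun_{\Gc_\Omega}$ is open in $\varprojlim \Bun_{\Gc_\ff}$. The level maps are treated by a separate functoriality theorem for shtukas, together with general results on limits of stacks.

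We never form the limit of the group schemes or of their torsors. Instead we fix one facet $\ff_0 \prec \Omega$ and look at fibres over level $\ff_0$. Let $\Gr_\Omega = LG/L^+\Gc_\Omega$ be the affine Grassmannian at $x_0$. Let $Y^\circ_\Omega$ and $Y_\Omega$ be the fibres over the base point of
\[ \Gr_\Omega \to \Gr_{\ff_0} \qquad \text{and} \qquad \varprojlim_{\ff \prec \Omega} \Gr_\ff \to \Gr_{\ff_0}, \]
respectively. The first is a homogeneous space under $L^+\Gc_{\ff_0}$, and the second is a projective scheme.

\begin{theorem}[compare Theorem \ref{thmOrbit}]
\label{thmIntroOrbit}
The map $Y^\circ_\Omega \to Y_\Omega$ is an open immersion.
\end{theorem}

The gain is that a homogeneous space is automatically smooth. It is therefore enough to see that the map is injective on geometric points and bijective on the tangent space at one point. The former says that an element fixes $\Omega$ if it fixes every facet of $\Omega$. The latter comes down to the fact that a root is monotone along a line segment. This replaces the deformation theory and the induction, and the openness of $\Bun_{\Gc_\Omega}$ follows by glueing. The pair $Y^\circ_\Omega \se Y_\Omega$ also accounts for the level maps. They are proper because $Y_\Omega$ is projective, and over $U^I$ they are described by the rational points of $Y^\circ_\Omega$.

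No result of \cite{Bie24} or \cite{Bre19} is used. Apart from the basic theory of the moduli spaces involved, Beauville-Laszlo glueing and Lang's theorem, our inputs are the three facts stated in Section \ref{subsecBT}. We neither need nor reprove the auxiliary isomorphism $\Gc_\Omega \cong \varprojlim \Gc_\ff$, and we do not discuss the Newton stratification.

Several ingredients are taken from earlier work. The idea of comparing Lie algebras root by root using convexity is Bieker's \cite[Lemma 4.2.4]{Bie24}. Theorem \ref{thmIntroOrbit} is modelled on the open cell of a Bott-Samelson-Demazure variety, compare \cite{GL05} and \cite[Section 8]{PR08}. For $\Omega$ the enclosure of two facets of the same type, $L^+\Gc_\Omega$ appears as a stabiliser in \cite[Section 1.1]{Ric16}. Embedding the fibres of level maps into products of twisted flag varieties is due to Breutmann \cite[Theorem 3.20]{Bre19}, compare also \cite[Theorem 3.5.5]{Bie24}. The argument with Frobenius fixed points over $U^I$ goes back to \cite[Proposition 2.16]{Var04}. As in \cite{Bie24}, surjectivity comes from the local model, and we include a proof of the part we need.

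\subsection*{Organisation}
Section \ref{secSht} recalls bounded shtukas and proves two lemmas that hold for every smooth model of $G$. Section \ref{secBT} contains the proof of Theorem \ref{thmIntroOrbit} and its translation to bundles on $X$. Theorem \ref{thmMain} is deduced in Section \ref{secLevel}.

\subsection*{Notation}
We write $k$ for the residue field of $x_0$, $\Oc = k\dsq{\varpi}$ for the completed local ring and $K = F_{x_0}$ for its fraction field. For an algebraic closure $\bar k$ we put $\breve\Oc = \bar k\dsq{\varpi}$ and $\breve K = \bar k\dbr{\varpi}$. The $q$-Frobenius of an $\Fq$-scheme $S$ and its product with the identity of $X$ are both denoted by $\sigma$. A \emph{model} of $G$ is a smooth affine group scheme over $X$ with generic fibre $G$. We abbreviate $\Bun_\Omega = \Bun_{\Gc_\Omega}$. Limits of stacks are $2$-limits. Statements of \cite{Bie24} are numbered as in the arXiv version.

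\section{Bounded shtukas for smooth models}
\label{secSht}

In this section $\Hc$ is any model of $G$. We show that extending a shtuka across $x_0$ within a given bound is a closed condition, and that shtukas with legs in $U$ are dense.

\subsection{Definitions}
\label{subsecDef}

Fix a partition $I = I_1 \sqcup \dots \sqcup I_m$. Let $C = \prod_{i \in I} X_i$, where $X_i$ is the normalisation of $X$ in a finite separable extension of $F$. This is the reflex scheme over which the bound will be defined. A $C$-scheme $S$ has legs $x_i \in X(S)$. We write $\Gamma_j \se X_S$ for the sum of the graphs of the $x_i$ with $i \in I_j$, and $\Gamma = \sum_j \Gamma_j$. For affine $S$, let $\hat\Gamma$ be the spectrum of the ring of functions on the completion of $X_S$ along $\Gamma$.

A \emph{chain} over $S$ consists of $\Hc$-bundles $\Ec_0, \dots, \Ec_m$ on $X_S$ and isomorphisms $\ph_j \colon \Ec_j \to \Ec_{j-1}$ over $X_S \setminus \Gamma_j$. Chains with a trivialisation of $\Ec_0$ are classified by the Beilinson-Drinfeld Grassmannian $\Gr^{I_\bullet}_\Hc$, a separated ind-scheme of ind-finite type over $C$ \cite{Hei10, AH21}. By Beauville-Laszlo glueing \cite{BL95}, one obtains the same functor on replacing $X_S$ by $\hat\Gamma$. So the flat $C$-group scheme $\Lc^+\Hc \colon S \mapsto \Hc(\hat\Gamma)$ acts on it through the trivialisation.

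Over the generic points of $C$, these objects depend only on $G$. We fix a quasi-compact closed subscheme of this generic fibre that is stable under the action, for instance the product of the Schubert varieties attached to $\underline\mu$. Its schematic closure $Z_\Hc \se \Gr^{I_\bullet}_\Hc$ is of finite type, and it is $\Lc^+\Hc$-stable by flatness. These are the \emph{generically defined bounds} of \cite[Assumption 5.2.1]{Bie24}.

\begin{definition}
A chain is \emph{bounded} if it defines a point of $Z_\Hc$ after $\Ec_0$ is trivialised on $\hat\Gamma$, \'etale locally on $S$. We denote by $\Sht_\Hc \to C$ the stack of bounded chains with an isomorphism $\Ec_0 \cong \sigma^*\Ec_m$, and put $\Sht_\Omega = \Sht_{\Gc_\Omega}$.
\end{definition}

Boundedness is a closed condition on $S$, and $\Sht_\Hc$ is a Deligne-Mumford stack locally of finite type \cite[Theorem 3.15]{AH21}. A map of models $\Hc \to \Hc'$ that is the identity over $U$ sends $Z_\Hc$ to $Z_{\Hc'}$, and so induces a map $\Sht_\Hc \to \Sht_{\Hc'}$. Over $U^I$ it identifies the two Grassmannians and the two bounds. Hence a chain with legs in $U$ is bounded if and only if its pushout to $\Hc'$ is.

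Choose a closed embedding $\Hc \se \GL(\Vc)$ for a vector bundle $\Vc$ on $X$ \cite[Proposition 2.2]{AH21}, and let $\Vc_j$ be the vector bundle associated with $\Ec_j$. Then $\Isom(\Ec_j, \Ec_{j'})$ is closed in $\Isom(\Vc_j, \Vc_{j'})$. Thus an isomorphism of $\Hc$-bundles given outside a Cartier divisor extends across it as soon as it extends as an isomorphism of vector bundles, and the extension is unique. Since $Z_\Hc$ is quasi-compact, there is an $N \geq 1$ such that for every bounded chain and every $j$,
\begin{equation}
\label{eqPoles}
\ph_j(\Vc_j) \se \Vc_{j-1}(N\Gamma_j) \qquad \text{and} \qquad \ph_j^{-1}(\Vc_{j-1}) \se \Vc_j(N\Gamma_j).
\end{equation}

\subsection{Two lemmas on bounded shtukas}

\begin{lemma}
\label{lemClosed}
Let $S$ be a $C$-scheme, let $\Ec_0, \dots, \Ec_m$ be $\Hc$-bundles on $X_S$, and let $\ph_j \colon \Ec_j \to \Ec_{j-1}$ be isomorphisms over $U_S \setminus \Gamma_j$. The condition on $T \to S$ that the $\ph_j$ extend to a bounded chain over $T$ is represented by a closed subscheme of $S$.
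\end{lemma}

\begin{proof}
We may assume that $S$ is affine. If $\Delta$ is a large multiple of the divisor $\Gamma_j + x_0 \times S$, then $\ph_j$ gives a homomorphism $\Vc_j \to \Vc_{j-1}(N\Gamma_j + \Delta)$ on $X_S$. The first inclusion in \eqref{eqPoles} holds over $T$ if and only if this homomorphism vanishes on $\Delta_T$. As $\Delta$ is finite locally free over $S$, this is a closed condition. The same applies to $\ph_j^{-1}$. Since \eqref{eqPoles} is necessary, we may replace $S$ by the closed subscheme where it holds for all $j$. Then each $\ph_j$ extends to an isomorphism over $X_S \setminus \Gamma_j$. So we have a chain, and its boundedness is a closed condition.
\end{proof}

The next lemma is a form of the local model theorem, compare \cite[Theorem 2.20]{Var04}, \cite[Proposition 2.8]{Laf18} and \cite[Theorem 3.2.1]{AHa19}. The proof rests on the usual observation that Frobenius kills square-zero ideals.

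\begin{lemma}
\label{lemDense}
The open substack $\Sht_\Hc|_{U^I}$ is dense in $\Sht_\Hc$.
\end{lemma}

\begin{proof}
Let $\Sht'_\Hc \to \Sht_\Hc$ be the smooth surjection that classifies trivialisations $\alpha$ of $\Ec_0$ on the divisor $2N\Gamma$. Extending $\alpha$ to $\hat\Gamma$ gives a point of $Z_\Hc$. Two extensions differ by an automorphism $g \equiv 1 \bmod 2N\Gamma$ of $\Ec_0|_{\hat\Gamma}$. For $\psi_j = \ph_1 \cdots \ph_j$, the maps $\psi_j^{-1} g^{\pm 1} \psi_j = 1 + \psi_j^{-1}(g^{\pm 1} - 1)\psi_j$ have no poles by \eqref{eqPoles}. So $g$ extends to an automorphism of the chain on $\hat\Gamma$, and the point does not depend on the extension. We obtain a map $\pi \colon \Sht'_\Hc \to Z_\Hc$ that is locally of finite type. It suffices to show that $\pi$ is formally smooth, for then $\pi$ is open, and $Z_\Hc|_{U^I}$ is dense in $Z_\Hc$ by construction.

Let $R \to \bar R$ be a surjection with kernel of square zero. Let $(\bar\Ec_\bullet, \bar\alpha) \in \Sht'_\Hc(\bar R)$, and let $z \in Z_\Hc(R)$ lift its image. The Frobenius of $\Spec R$ factors through a map $\tau \colon \Spec R \to \Spec \bar R$, and $\Ec_0 := \tau^*\bar\Ec_m$ lifts $\sigma^*\bar\Ec_m = \bar\Ec_0$. By smoothness we can extend $\bar\alpha$ to $\hat\Gamma$ and lift it to a trivialisation $\alpha$ of $\Ec_0|_{\hat\Gamma}$. Glueing $z$ to $\Ec_0|_{X_R \setminus \Gamma}$ along $\alpha$ gives a bounded chain $\Ec_\bullet$ that lifts $\bar\Ec_\bullet$. Finally, $\sigma^*\Ec_m = \tau^*\bar\Ec_m = \Ec_0$, and this identification reduces to the given one. So $(\Ec_\bullet, \alpha)$ is the required lift.
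\end{proof}

\section{Bundles under Bruhat-Tits group schemes}
\label{secBT}

We prove Theorem \ref{thmIntroOrbit} and then identify $Y^\circ_\Omega$ and $Y_\Omega$ with fibres of maps between stacks of bundles.

\subsection{Recollections}
\label{subsecBT}

Choose an apartment of $G_{\breve K}$ that contains $\Ac$ as an affine subspace, and an origin in it. The relative roots of the quasi-split group $G_{\breve K}$ then become affine functions on $\Ac$. Its Lie algebra is $\gf = \tf \oplus \bigoplus_a \uf_a$, where $\tf$ belongs to the maximal torus, $a$ runs through the non-divisible roots, and $\uf_a$ is the Lie algebra of the root group of $a$.

For a non-empty bounded subset $\Xi \se \Ac$, let $\Gc_\Xi$ be its Bruhat-Tits group scheme over $\Oc$ \cite[4.6.26, 5.1.9]{BT84}. It is smooth and affine with connected fibres. For $\Xi' \prec \Xi$ the identity of $G_K$ extends to a map $\Gc_\Xi \to \Gc_{\Xi'}$, and $\Gc_x = \Gc_\ff$ for $x \in \ff$. Let $\gf_\Xi \se \gf$ be the Lie algebra of $\Gc_\Xi \otimes \breve\Oc$. For a $k$-algebra $R$ put $LG(R) = G(R\dbr{\varpi})$ and $L^+\Gc_\Xi(R) = \Gc_\Xi(R\dsq{\varpi})$. The \'etale quotient $\Gr_\Xi = LG/L^+\Gc_\Xi$ classifies $\Gc_\Xi$-torsors on $R\dsq{\varpi}$ with a trivialisation on $R\dbr{\varpi}$. We use the following facts.

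\begin{itemize}
\item[(A)] The group $\Gc_\Xi(\breve\Oc)$ consists of the elements of $G(\breve K)$ that fix $\Xi$ pointwise and lie in the kernel of the Kottwitz homomorphism \cite[Proposition 3, Remark 4]{HR08}.
\item[(B)] We have $\gf_\Xi = \tf_0 \oplus \bigoplus_a \uf_{a,\Xi}$. The lattice $\tf_0 \se \tf$ is independent of $\Xi$. The lattice $\uf_{a,\Xi} \se \uf_a$ depends only on the number $\inf_\Xi a$, and is a non-decreasing function of it. This is the Lie algebra of the big open cell from which $\Gc_\Xi$ is constructed \cite[4.3, 4.6.2, 4.6.26]{BT84}.
\item[(C)] The sheaf $\Gr_\Xi$ is a separated ind-scheme of ind-finite type over $k$ \cite[Theorem 1.4]{PR08}. For a facet $\ff$, the ind-scheme $\Gr_\ff$ is ind-projective \cite[Theorem A]{Ric16}.
\end{itemize}

If $R$ is $k$, $\bar k$ or the ring of dual numbers $\bar k[\varepsilon]$, then $\Gc_\Xi$-torsors on $R\dsq{\varpi}$ are trivial, by Hensel's lemma and (for $R = k$) Lang's theorem. For these rings we therefore have
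\begin{equation}
\label{eqPoints}
\Gr_\Xi(R) = G(R\dbr{\varpi})/\Gc_\Xi(R\dsq{\varpi}).
\end{equation}
In particular, the tangent space of $\Gr_\Xi \otimes \bar k$ at the base point is $\gf/\gf_\Xi$.

\subsection{The open orbit}

Fix $\ff_0 \prec \Omega$ and let $Y^\circ_\Omega \to Y_\Omega$ be as in the introduction. This map is equivariant for $P = L^+\Gc_{\ff_0}$. For $r \geq 1$, the quotient $P_r \colon R \mapsto \Gc_{\ff_0}(R[\varpi]/\varpi^r)$ of $P$ is a smooth connected affine $k$-group. We first record that everything is of finite type.

\begin{lemma}
\label{lemFinite}
For large $r$ the following hold.
\begin{enumerate}
\item We have $Y^\circ_\Omega = P_r/H$ for a closed subgroup scheme $H$. In particular, $Y^\circ_\Omega$ is a smooth $k$-scheme of finite type.
\item There is a $P$-equivariant closed immersion of $Y_\Omega$ into a finite product of Grassmannians of finite-dimensional representations of $P_r$.
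\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose finitely many generators $b_i$ of the coordinate ring $\Oc[\Gc_\Omega]$, and $r$ such that $\varpi^r b_i \in \Oc[\Gc_{\ff_0}]$ for all $i$. An element $g \in P(R)$ lies in $L^+\Gc_\Omega(R)$ if and only if all $(\varpi^r b_i)(g)$ vanish modulo $\varpi^r$. So $L^+\Gc_\Omega$ is the preimage of a closed subgroup scheme $H \se P_r$, and $Y^\circ_\Omega = P/L^+\Gc_\Omega = P_r/H$.

(2) For $\ff' \prec \ff$, the map $\Gr_\ff \to \Gr_{\ff'}$ is an \'etale locally trivial fibration, and its fibre is of finite type by (1). Hence both images and preimages of subschemes of finite type are contained in subschemes of finite type. The poset of facets of $\Omega$ is connected, and the $\ff_0$-coordinate is constant on $Y_\Omega$. So the closed sub-ind-scheme $Y_\Omega \se \prod_\ff \Gr_\ff$ is a scheme of finite type, and it is projective by (C).

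For each $\ff$ choose a closed embedding $\Gc_\ff \se \GL(V_\ff)$ over $\Oc$. Then $g \mapsto gV_\ff$ is an $LG$-equivariant monomorphism from $\Gr_\ff$ to the functor of lattices in $V_\ff[1/\varpi]$. Like every representation of $G_K$, the space $V_\ff[1/\varpi]$ contains a $\Gc_{\ff_0}$-stable lattice $\Lambda_\ff$ \cite[1.5]{Ser68}. The lattices parametrised by the quasi-compact scheme $Y_\Omega$ lie between $\varpi^n\Lambda_\ff$ and $\varpi^{-n}\Lambda_\ff$ for some $n$. We get an equivariant monomorphism from $Y_\Omega$ to the product of the Grassmannians of the $P_{2n}$-modules $\varpi^{-n}\Lambda_\ff/\varpi^n\Lambda_\ff$. It is proper, hence a closed immersion.
\end{proof}

The following computation is the heart of the proof.

\begin{lemma}
\label{lemTangent}
The map $\gf/\gf_\Omega \to \varprojlim_{\ff \prec \Omega} \gf/\gf_\ff$ is bijective.
\end{lemma}

\begin{proof}
By (B) we can treat each summand of $\gf$ separately. For $\tf$ the diagram is constant on a connected poset, and there is nothing to prove. For $\uf_a$, choose a point $x \in \Omega$ at which $a$ is minimal, and let $\ff_1$ be its facet. Then $\uf_{a,\Omega} = \uf_{a,\ff_1}$, which gives injectivity.

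Let $v_\ff \in \uf_a$ represent an element of the limit. Given $\ff \prec \Omega$, join $x$ to a point of $\ff$ by a line segment. It stays in $\Omega$ and passes through facets $\ff_1, \dots, \ff_n = \ff$, where of any two consecutive ones, one is a face of the other. Since $a$ is affine and minimal at $x$, it is non-decreasing along the segment. So $\uf_{a,\ff_1} \se \dots \se \uf_{a,\ff_n}$ by (B), and compatibility gives
\[ v_{\ff_{i+1}} - v_{\ff_i} \in \uf_{a,\ff_i} + \uf_{a,\ff_{i+1}} \se \uf_{a,\ff}. \]
Summing over $i$ we find $v_\ff \equiv v_{\ff_1} \bmod \uf_{a,\ff}$. Thus $v_{\ff_1}$ maps to the given element.
\end{proof}

\begin{theorem}
\label{thmOrbit}
The map $Y^\circ_\Omega \to Y_\Omega$ is an open immersion.
\end{theorem}

\begin{proof}
We may extend scalars to $\bar k$. By (A) we have $\Gc_\Omega(\breve\Oc) = \bigcap_\ff \Gc_\ff(\breve\Oc)$, so the map is injective on $\bar k$-points by \eqref{eqPoints}. It remains to show that it is \'etale, and by homogeneity we only have to do so at the base point.

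The two tangent spaces there are the kernels of the maps from $\gf/\gf_\Omega$ and from $\varprojlim \gf/\gf_\ff$ to $\gf/\gf_{\ff_0}$. They agree by Lemma \ref{lemTangent}. Let $A$ and $A^\circ$ be the completed local rings of $Y_\Omega$ and $Y^\circ_\Omega$. Lifting a basis of the common cotangent space to $A$ gives maps
\[ \bar k\dsq{t_1, \dots, t_d} \twoheadrightarrow A \to A^\circ. \]
Their composite is an isomorphism because $Y^\circ_\Omega$ is smooth. Hence $A \to A^\circ$ is an isomorphism.
\end{proof}

\begin{example}
Let $G = \GL_2$, $\Omega = [0,n]$ and $\ff_0 = \{0\}$. Then $Y_\Omega$ is an $n$-fold iterated $\mathbb{P}^1$-bundle. Its $k$-points are the walks of length $n$ in the Bruhat-Tits tree that start at $0$. The open orbit consists of the walks without backtracking, and it is not closed if $n \geq 2$.
\end{example}

\subsection{From the open orbit to bundles on the curve}
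\label{subsecBun}

Put $\BB_\Omega = \varprojlim_{\ff \prec \Omega} \Bun_\ff$. We denote Weil restriction from $k$ to $\Fq$ by a tilde. After base change to $k$ it becomes a finite product of Galois conjugates. Hence $\widetilde{Y}^\circ_\Omega$ is open in the projective $\Fq$-scheme $\widetilde{Y}_\Omega$, and $\widetilde{P}$ acts on both through the smooth connected group $\widetilde{P}_r$.

For $S = \Spec R$, let $D_S = \Spec\, (k \otimes_\Fq R)\dsq{\varpi}$ be the disc around $x_0 \times S$. By smoothness, a $\Gc_{\ff_0}$-bundle on $X_S$ becomes trivial on $D_S$ after an \'etale cover of $S$.

\begin{proposition}
\label{propBun}
\leavevmode
\begin{enumerate}
\item Let $\Ec \in \Bun_{\ff_0}(S)$ with $S$ affine. A trivialisation of $\Ec$ on $D_S$ identifies the base change of $\Bun_\Omega \to \BB_\Omega$ along $S \to \Bun_{\ff_0}$ with $\widetilde{Y}^\circ_\Omega \times S \to \widetilde{Y}_\Omega \times S$. A change of trivialisation corresponds to the action of $\widetilde{P}(S)$.
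\item The map $\Bun_\Omega \to \BB_\Omega$ is a quasi-compact open immersion, and $\BB_\Omega \to \Bun_{\ff_0}$ is schematic and proper.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $(\Ec_\ff)_\ff$ be a $T$-point of $\BB_\Omega$ over $\Ec$. Over $U_T$ all transition maps are isomorphisms of bundles under the same group. The nerve of the poset of facets is the barycentric subdivision of the convex set $\Omega$, so it is simply connected. The transition maps therefore identify each $\Ec_\ff|_{U_T}$ with $\Ec|_{U_T}$, independently of the path chosen from $\ff$ to $\ff_0$. Thus the point amounts to an extension of $\Ec|_{U_T}$ to a $\Gc_\ff$-bundle on $X_T$ for each $\ff$, such that these extensions match under pushout. Matching is a condition and not a further datum, as extensions have no non-trivial automorphisms. By Beauville-Laszlo glueing and the given trivialisation, the extensions of $\Ec|_{U_T}$ to a $\Gc_\Xi$-bundle correspond to the elements of $\Gr_\Xi(T \otimes_\Fq k)$, and $\Ec$ itself corresponds to the base point. Taking $\Xi = \ff$ and $\Xi = \Omega$ gives the claim.

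(2) The first assertion can be checked \'etale locally, so it follows from (1) and Theorem \ref{thmOrbit}. For the second, let $S$ be affine and $\Ec \in \Bun_{\ff_0}(S)$. The trivialisations of $\Ec$ modulo $\varpi^r$ form a $P_r$-torsor on $S \otimes_\Fq k$. The twist of $Y_\Omega$ by this torsor is a closed subscheme of a product of Grassmann bundles by Lemma \ref{lemFinite} (2). Its Weil restriction to $S$ is therefore a scheme \cite[7.6, Theorem 4]{BLR90}. By (1), this scheme is $\BB_\Omega \times_{\Bun_{\ff_0}} S$. It is proper over $S$ because it is \'etale locally $\widetilde{Y}_\Omega \times S$.
\end{proof}

The first assertion of (2) recovers \cite[Theorem 4.3.3]{Bie24}.

\section{Integral models and their level maps}
\label{secLevel}

We now prove Theorem \ref{thmMain}. Put $\LS_\Omega = \varprojlim_{\ff \prec \Omega} \Sht_\ff$. We continue to work relative to a facet $\ff_0 \prec \Omega$.

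\subsection{The embedding into the limit}

We begin with the case where the legs avoid $x_0$. Finite sets are regarded as constant $\Fq$-schemes.

\begin{lemma}
\label{lemLang}
\'Etale locally on $\Sht_{\ff_0}|_{U^I}$, the map $\rho_\Omega \colon \Sht_\Omega \to \LS_\Omega$ is the constant family given by the inclusion of finite sets $Y^\circ_\Omega(k) \se Y_\Omega(k)$. For $\ff_0 \prec \Omega' \prec \Omega$, the map $\Sht_\Omega \to \Sht_{\Omega'}$ is finite \'etale and surjective over $U^I$.
\end{lemma}

\begin{proof}
Take $r$ as in Lemma \ref{lemFinite} for both $\Omega$ and $\Omega'$. Consider a point of $\Sht_{\ff_0}$ over an affine scheme $S$ with legs in $U$, so that all $\ph_j$ are isomorphisms on $D_S$. Working \'etale locally, trivialise $\Ec_m$ on $D_S$. Transport this trivialisation to $\Ec_{m-1}, \dots, \Ec_1$ along $\ph_m, \dots, \ph_2$, and to $\Ec_0 = \sigma^*\Ec_m$ by pullback. Then $\ph_1$ is given by an element $b \in \widetilde{P}(S)$. Changing the trivialisation by $g$ replaces $b$ by $\sigma(g) b g^{-1}$. The Lang map $g \mapsto \sigma(g)^{-1}g$ of $\widetilde{P}_r$ is \'etale and surjective, and $\widetilde{P} \to \widetilde{P}_r$ is surjective on points with values in affine schemes. So after a further \'etale cover we may assume that $b$ acts trivially on $\widetilde{Y}_\Omega$ and $\widetilde{Y}_{\Omega'}$.

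By Proposition \ref{propBun} (1), lifts of $\Ec_1, \dots, \Ec_m$ to $\BB_\Omega$ over $T \to S$ are points $y_1, \dots, y_m \in \widetilde{Y}_\Omega(T)$. The induced lift of $\Ec_0$ is $\sigma(y_m)$. The $\ph_j$ extend across $x_0$ to isomorphisms between these lifts if and only if
\[ y_m = \dots = y_1 \qquad \text{and} \qquad b y_1 = \sigma(y_m). \]
Boundedness is automatic, as the legs lie in $U$. Since $b$ acts trivially, $\LS_\Omega \times_{\Sht_{\ff_0}} S$ is the product of $S$ with the scheme of Frobenius fixed points of $\widetilde{Y}_\Omega$. This is the constant scheme $\widetilde{Y}_\Omega(\Fq) = Y_\Omega(k)$. In the same way, $\Sht_\Omega$ and $\Sht_{\Omega'}$ give $Y^\circ_\Omega(k)$ and $Y^\circ_{\Omega'}(k)$. By \eqref{eqPoints}, the map between these two sets is the surjection $\Gc_{\ff_0}(\Oc)/\Gc_\Omega(\Oc) \to \Gc_{\ff_0}(\Oc)/\Gc_{\Omega'}(\Oc)$.
\end{proof}

\begin{theorem}
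\label{thmImm}
The projection $\LS_\Omega \to \Sht_{\ff_0}$ is schematic and proper. The map $\rho_\Omega \colon \Sht_\Omega \to \LS_\Omega$ is a quasi-compact locally closed immersion, and over $U^I$ it is an open and closed immersion.
\end{theorem}

\begin{proof}
Recording the bundles $\Ec_1, \dots, \Ec_m$ gives a commutative diagram
\[
\begin{tikzcd}
\Sht_\Omega \arrow[r] \arrow[d, "\rho_\Omega"'] & \Sht_{\ff_0} \times_{\Bun_{\ff_0}^m} \Bun_\Omega^m \arrow[d] \\
\LS_\Omega \arrow[r] & \Sht_{\ff_0} \times_{\Bun_{\ff_0}^m} \BB_\Omega^m.
\end{tikzcd}
\]
An $S$-point of the upper right corner provides $\Gc_\Omega$-bundles $\Ec_1, \dots, \Ec_m$ and $\Ec_0 = \sigma^*\Ec_m$, together with isomorphisms $\ph_j$ between them over $U_S \setminus \Gamma_j$. It comes from $\Sht_\Omega$ if and only if the $\ph_j$ extend to a bounded chain, and then in a unique way. So the upper map is a closed immersion by Lemma \ref{lemClosed}.

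Likewise, a point of the lower right corner provides such data for every $\Gc_\ff$, all identified over $U_S$ as in the proof of Proposition \ref{propBun}. It comes from $\LS_\Omega$ if and only if the $\ph_j$ extend to a bounded chain for every $\ff$. Indeed, the extensions commute with the transition maps, because they do so on a schematically dense open subset. So the lower map is a closed immersion as well.

By Proposition \ref{propBun} (2), the lower right corner is schematic and proper over $\Sht_{\ff_0}$. This proves the first assertion. By the same proposition, the right vertical map is a quasi-compact open immersion. Hence $\rho_\Omega$ is a closed immersion into the preimage in $\LS_\Omega$ of the upper right corner, followed by a quasi-compact open immersion. The assertion over $U^I$ follows from Lemma \ref{lemLang}.
\end{proof}

\subsection{Level maps}

By Theorem \ref{thmImm}, $\rho_\Omega$ is a quasi-compact immersion of algebraic stacks. Its schematic image $\SSht_\Omega$ in the sense of \cite{EG21} is thus the smallest closed substack through which it factors, and can be computed on a smooth atlas.

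\begin{theorem}
\label{thmLevel}
The stack $\Sht_\Omega$ is open and dense in $\SSht_\Omega$, and the two agree over $U^I$. For $\Omega' \prec \Omega$, the projection $\LS_\Omega \to \LS_{\Omega'}$ restricts to a schematic, proper and surjective map $\bar\rho_{\Omega',\Omega} \colon \SSht_\Omega \to \SSht_{\Omega'}$, which is finite \'etale over $U^I$.
\end{theorem}

\begin{proof}
The source of a quasi-compact immersion is open and dense in its schematic image \cite[Tag 01RG]{Sta}, and the image commutes with restriction to open substacks. As $\rho_\Omega$ is a closed immersion over $U^I$, the first assertion follows.

The preimage of $\SSht_{\Omega'}$ in $\LS_\Omega$ is a closed substack that contains $\Sht_\Omega$, so it contains $\SSht_\Omega$. This defines $\bar\rho_{\Omega',\Omega}$. Choose $\ff_0 \prec \Omega'$. By Theorem \ref{thmImm}, both $\SSht_\Omega$ and $\SSht_{\Omega'}$ are schematic and proper over $\Sht_{\ff_0}$. Hence the map between them is schematic and proper. Over $U^I$ it is the map $\Sht_\Omega \to \Sht_{\Omega'}$, which is finite \'etale and surjective there by Lemma \ref{lemLang}. The image of $\bar\rho_{\Omega',\Omega}$ is therefore a closed subset that contains $\Sht_{\Omega'}|_{U^I}$. The latter is dense in $\Sht_{\Omega'}$ by Lemma \ref{lemDense}, and so in $\SSht_{\Omega'}$. Thus $\bar\rho_{\Omega',\Omega}$ is surjective.
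\end{proof}

Theorems \ref{thmImm} and \ref{thmLevel} together contain all assertions of Theorem \ref{thmMain}.

\end{document}
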